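\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{All rotating perfect fluid black holes in three dimensional gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all stationary, circularly symmetric, asymptotically anti-de Sitter black holes with a perfect fluid source in (2+1) dimensions, without restricting the rotation law or the equation of state. The metric is an explicit integral of two free functions. Under the null energy condition, two explicit inequalities decide which functions give a black hole. Examples include a five-parameter rational family, which contains extremal black holes whose horizon does not rotate. We prove that the weak energy condition leaves only the BTZ black hole. Under the null energy condition and Brown--Henneaux fall-off, we find the exact set of possible values of the mass, angular momentum, horizon radius, horizon angular velocity and surface gravity. This yields a sharp Penrose inequality with angular momentum and a sharp lower bound on the temperature.
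\end{abstract}

\section{Introduction}

Three dimensional gravity is a setting in which one can hope to list every black hole that a given kind of matter supports. In vacuum the stationary, circularly symmetric ones are those of Ba\~nados, Teitelboim and Zanelli (BTZ) \cite{BTZ}. For a perfect fluid, the static circularly symmetric solutions were found in \cite{GC} and the rigidly rotating ones in \cite{LRS,Cataldo}. Gundlach and Bourg \cite{GB} then described all rigidly rotating stars and their masses and spins. The monograph \cite{Garcia} collects local solutions, differentially rotating ones included. Black holes were constructed by Wu and Xu \cite{WX}. Their fluid has zero angular momentum, so its angular velocity equals the frame dragging function $m(r)$, which they take to be a polynomial in $1/r$. They analyse the first non-trivial polynomial and find that it violates the weak energy condition. This leaves open what the other black holes are, whether any has positive energy density, and which charges and temperatures occur.

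Related questions have been studied in other settings. Bronnikov and Zaslavskii \cite{BZ} found which matter can be in equilibrium near a static spherical horizon in four dimensions, and raised the problem of rotating matter. For static spherical black holes, an upper bound on the temperature was given in \cite{Visser}. Penrose-type inequalities that involve the temperature, or need only the null energy condition, are found in \cite{KLY} and the references therein. In three dimensions, a BPS inequality between quasilocal energy and angular momentum is proved in \cite{MRS} under the dominant energy condition, which all our non-vacuum black holes violate.

Here we answer the three questions above for an arbitrary rotation law. We use the radial gauge of Cl\'ement \cite{Clement}, in which the BTZ metric on the symmetry orbits is linear in the radial coordinate. The key observation is that a perfect fluid obeying the null energy condition makes this metric a \emph{concave} matrix function. We claim no priority for the gauge or for local integrability. What is new, to our knowledge, is the global classification (Theorem~\ref{T1}), the no-hair theorem (Theorem~\ref{T2}), and the exact range of the physical parameters (Theorem~\ref{T3}).

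Section 2 reduces the field equations to one matrix equation. Section 3 classifies the black holes and then treats examples, energy conditions and conserved charges. Section 4 concludes, and Appendix A contains the curvature computation.

\section{General rotating perfect fluid solution in three dimensions}

We set $\Lambda=-1$ and $8\pi G=1$, so that
\begin{align}
G_{\mu\nu}-g_{\mu\nu}=(\rho+p)u_\mu u_\nu+p\,g_{\mu\nu},\qquad u^\mu u_\mu=-1 .
\label{einstein}
\end{align}
The null energy condition (NEC) is $\rho+p\ge0$. The weak energy condition (WEC) requires in addition $\rho\ge0$.

Let $\partial_t$ and $\partial_\theta$ be commuting Killing fields with timelike orbits, where $\theta$ has period $2\pi$. Gaussian normal coordinates based on one orbit, followed by a change of the radial coordinate, give
\begin{align}
\dd s^2=\lambda(x)+\frac{\dd x^2}{D(x)},\qquad
\lambda=-f\,\dd t^2+r^2(\dd\theta-m\,\dd t)^2,\qquad D=-\det\lambda=fr^2 .
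\label{metric}
\end{align}
We assume $r^2>0$, so $t$ is a time function and $u^t\neq0$. A prime denotes $\dd/\dd x$. We regard $\lambda$, $\lambda'$ and $\lambda''$ as quadratic forms on the span of $\partial_t,\partial_\theta$, whose components carry the indices $a,b$. In expressions such as $\lambda'(U,U)$ the vector $U$ is not differentiated.

Appendix A shows that
\begin{align}
G^x{}_x=-\tfrac14\det\lambda',\qquad G^{xa}=0,\qquad
G^{ab}=-\tfrac14(\det\lambda')\,\lambda^{ab}-\tfrac12(\adj\lambda'')^{ab},
\label{G}
\end{align}
where $\adj$ is the adjugate matrix. The $xt$ equation gives $(\rho+p)u^x=0$, so there is no radial flow. Define
\begin{align*}
w=(\rho+p)(u^t)^2,\qquad \Omega=\frac{u^\theta}{u^t},\qquad
U=\partial_t+\Omega\,\partial_\theta,\qquad \sigma=\dd\theta-\Omega\,\dd t .
\end{align*}
The angular velocity $\Omega(x)$ of the fluid matters only where $w\ne0$. The $xx$ equation fixes $p$, and the $ab$ equations become $(\adj\lambda'')^{ab}=-2wU^aU^b$. Hence (\ref{einstein}) is equivalent to
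\begin{align}
\lambda''=-2w\,\sigma^2,\qquad p=-1-\tfrac14\det\lambda',\qquad \rho+p=w\varphi,
\label{master}
\end{align}
together with the requirement that the flow be timelike,
\begin{align}
\varphi:=-\lambda(U,U)=f-r^2(\Omega-m)^2>0\qquad\text{wherever } w\neq0 .
\label{timelike}
\end{align}
There $u=U/\sqrt\varphi$. Differentiating the pressure gives the Euler equation
\begin{align}
p'=-\tfrac14\tr\big[(\adj\lambda'')\lambda'\big]=\tfrac12\,w\,\lambda'(U,U).
\label{euler}
\end{align}

Thus the general solution follows by integrating $-2w\sigma^2$ twice, with $w$ and $\Omega$ arbitrary apart from (\ref{timelike}) and the signature. Rigid rotation is the case of constant $\Omega$. The solutions of \cite{WX} are the case $\Omega=m$.

\section{All three dimensional rotating perfect fluid black holes}

By a \emph{black hole} we mean a solution of (\ref{einstein}) of the form (\ref{metric}) on $x>0$ with the following properties.
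\begin{itemize}
\item[(B1)] $\lambda$ is smooth and $r^2>0$ on $[0,\infty)$, with $D(0)=0$ and $D>0$ for $x>0$.
\item[(B2)] $\lambda'\to\eta:=2(-\dd t^2+\dd\theta^2)$ as $x\to\infty$.
\end{itemize}
Condition (B2) says that the metric approaches anti-de Sitter space in a non-rotating frame, and it implies $p\to0$.

Condition (B1) says that $x=0$ is a regular Killing horizon, possibly degenerate. Indeed, with $\dd v=\dd t+\dd x/(rf)$ and $\dd\psi=\dd\theta+m\,\dd x/(rf)$,
\begin{align*}
\dd s^2=-f\,\dd v^2+\frac2r\,\dd v\,\dd x+r^2(\dd\psi-m\,\dd v)^2 ,
\end{align*}
which is smooth at $x=0$. This is the Gaussian null form of the metric near a horizon that shares both symmetries. Put $r_+=r(0)$ and $\Omega_H=m(0)$. The horizon generator is $K=\partial_t+\Omega_H\partial_\theta$, and
\begin{align}
\lambda(0)=r_+^2\sigma_H^2,\qquad \sigma_H=\dd\theta-\Omega_H\dd t,\qquad
\kappa=\frac{D'(0)}{2r_+}=-\frac{r_+}{2}\lambda'(0)(K,K),
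\label{horizon}
\end{align}
where $\kappa$ is the surface gravity.

By (\ref{master}), the products $w$, $w\Omega$ and $w\Omega^2$, taken to vanish where $w=0$, are multiples of the components of $\lambda''$. They therefore extend smoothly to $[0,\infty)$, and by (B2) their integrals
\begin{align*}
I_k(x)=\int_x^\infty w\,\Omega^k\,\dd y,\qquad k=0,1,2,
\end{align*}
converge. We call $(r_+,\Omega_H,w,\Omega)$ a set of \emph{data} if $r_+>0$ and $w,\Omega$ have these properties. Integrating (\ref{master}) once from infinity and once from the horizon gives
\begin{align}
\boxed{\;\lambda(x)=r_+^2\sigma_H^2+x\,\eta+2\int_0^\infty\min(x,y)\,w(y)\,\big(\dd\theta-\Omega(y)\dd t\big)^2\,\dd y\;}
\label{solution}
\end{align}
Substitution into (\ref{master}), (\ref{timelike}) and (\ref{horizon}) yields $\rho=w\varphi-p$ and
\begin{align}
p&=I_0-I_2-I_0I_2+I_1^2, \label{p}\\
\varphi(x)&=2x\big(1-\Omega(x)^2\big)-r_+^2\big(\Omega(x)-\Omega_H\big)^2\nonumber\\
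&\qquad-2\int_0^\infty\min(x,y)\,w(y)\big(\Omega(x)-\Omega(y)\big)^2\dd y, \label{phi}\\
\kappa&=r_+\Big[1-\Omega_H^2-\int_0^\infty w\,(\Omega-\Omega_H)^2\,\dd x\Big]. \label{kappa}
\end{align}

It remains to decide which data give a black hole. Suppose that $w\ge0$, which is the NEC. Then $\lambda''\le0$, while $\lambda(0)\ge0$. Concavity of $x\mapsto\lambda(x)(V,V)$ for each fixed $V$ gives two inequalities between quadratic forms,
\begin{align}
x\,\lambda'(x)\;\le\;\lambda(x)\;\le\;\lambda(0)+x\,\lambda'(0).
\label{concave}
\end{align}
Evaluating the first on $U(x)$ and using (\ref{euler}), we obtain the basic estimate
\begin{align}
p'\le-\frac{w\varphi}{2x}=-\frac{\rho+p}{2x}.
\label{key}
\end{align}

The conditions $\kappa\ge0$ and (\ref{timelike}) are necessary for a black hole, the first because $D'(0)\geq0$. They are also sufficient. To see this, take data with $w\geq0$ that satisfy both, and define $\lambda$ by (\ref{solution}). Then (B2) holds, $D(0)=0$, and $r^2\ge r_+^2+2x>0$. The derivation of (\ref{key}) did not use the sign of $D$, so $p$ is non-increasing. Since $p\to0$, we have $p(0)\ge0$. Therefore, for $x>0$,
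\begin{align*}
-\det\big(\lambda(0)+x\lambda'(0)\big)=2\kappa r_+x+4\big(1+p(0)\big)x^2>0 .
\end{align*}
So $\lambda(0)+x\lambda'(0)$ is negative on some vector, and by (\ref{concave}) so is $\lambda(x)$. As $\lambda(x)$ is positive on $\partial_\theta$, it follows that $D(x)>0$. We have proved the following.

\begin{theorem}\label{T1}
Every perfect fluid black hole is given by (\ref{metric}) and (\ref{solution}) for a unique set of data. Conversely, data give a black hole if and only if $r^2>0$, $D>0$ and (\ref{timelike}) hold for $x>0$. The black holes obeying the NEC correspond exactly to the data with $w\ge0$ for which (\ref{kappa}) is non-negative and (\ref{phi}) is positive at every $x>0$ with $w(x)>0$.
\end{theorem}

The case $w\equiv0$, $|\Omega_H|\le1$ is the BTZ black hole, and we call all other cases \emph{hairy}. Both functions are really free. For example, for any $0<v<1$, the two conditions of the theorem hold whenever $w\ge0$ and
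\begin{align*}
|\Omega|,|\Omega_H|\le v,\qquad r_+^2(\Omega-\Omega_H)^2\le(1-v^2)x,\qquad \int_0^\infty w\,\dd x<\frac{1-v^2}{8}.
\end{align*}

The example of \cite{WX}, with parameter $B$, has $\dd x=(r+B)\,\dd r$. This gives $w=-\frac12(r^2)''=-B/(r+B)^3$, and $\rho+p=wf$ reproduces the relation found there.

\subsection{Geometric quantities}

The Ricci scalar is $R=-6+2\rho-4p$. Since $0<\varphi\le f$ wherever $w\neq0$, we have $|\rho+p|\le|w|f$, and hence
\begin{align}
\rho+p\to0\qquad\text{as }x\to0 .
\label{vanish}
\end{align}
Just inside a non-degenerate horizon the vector $U$ is spacelike. In general, therefore, the fluid description applies only to the exterior, as it does in \cite{WX}. If $w$ vanishes near $x=0$, however, $\lambda$ can be continued linearly through the horizon. Under the NEC the interior is then that of a BTZ black hole with curvature radius $(1+p(0))^{-1/2}$, and the source is a perfect fluid on both sides.

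\subsection{A rational family and its extremal cases}

Let $b,c>0$ and $\Omega_\infty\in\mathbb R$, and set
\begin{align*}
z=\frac{b}{x+b},\qquad \nu=\Omega_H-\Omega_\infty,\qquad w=\frac cb\,z^3,\qquad \Omega=\Omega_\infty+\nu z .
\end{align*}
For $k\geq3$ one has $\int_0^\infty\min(x,y)\,z(y)^k\,\dd y=b^2(1-z^{k-2})/[(k-1)(k-2)]$. With $\sigma_\infty=\dd\theta-\Omega_\infty\dd t$, equations (\ref{solution})--(\ref{kappa}) become
\begin{align}
\lambda&=r_+^2\sigma_H^2+x\eta+cb\Big[(1-z)\sigma_\infty^2-\frac{2\nu}{3}(1-z^2)\sigma_\infty\dd t+\frac{\nu^2}{6}(1-z^3)\dd t^2\Big],\label{rational}\\
p&=\frac c2(1-\Omega_\infty^2)z^2-\frac{2c}{3}\nu\Omega_\infty z^3-\frac c4\nu^2z^4-\frac{c^2\nu^2}{72}z^6,\nonumber\\
\frac{\varphi}{2x}&=1-\Omega^2-\frac{r_+^2\nu^2}{2b}\,z(1-z)-\frac{c\nu^2}{12}\,z(1-3z+3z^2),\nonumber\\
\kappa&=r_+\Big(1-\Omega_H^2-\frac{c\nu^2}{12}\Big).\nonumber
\end{align}
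The polynomial $z(1-3z+3z^2)$ has derivative $(1-3z)^2$, so it increases from $0$ to $1$ on $[0,1]$. By Theorem~\ref{T1}, (\ref{rational}) is a black hole obeying the NEC whenever
\begin{align*}
\nu^2\Big(\frac{r_+^2}{8b}+\frac c{12}\Big)<1-\max(\Omega_H^2,\Omega_\infty^2).
\end{align*}
For $\nu\Omega_\infty\neq0$ the fluid is neither rigidly rotating nor of the type $\Omega=m$.

Differential rotation can also cool the horizon to zero temperature. Take $\Omega_H=0$, $0<|\Omega_\infty|<1$, $c=12/\Omega_\infty^2$ and $r_+^2\le2b$. Then $\kappa=0$, and for $x>0$
\begin{align*}
\frac{\varphi}{2x(1-z)}=1+3z^2-\Omega_\infty^2\Big(1-z+\frac{r_+^2}{2b}z\Big)>0 .
\end{align*}
These are extremal black holes with a non-rotating horizon. By contrast, an extremal BTZ black hole has $|\Omega_H|=1$.

\subsection{Energy conditions and equation of state}

Assume the NEC. The estimate (\ref{key}) used only the field equations and regularity of the horizon. It therefore holds on any interval $[0,X)$, $X\le\infty$, on which (B1) holds, with no assumption at infinity. It can be written as $(\sqrt x\,p)'\le-\rho/(2\sqrt x)$. Since $p$ is bounded at the horizon, integration gives
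\begin{align}
\int_0^x\frac{\rho(y)}{\sqrt y}\,\dd y\le-2\sqrt x\,p(x).
\label{average}
\end{align}

If $\rho\ge0$, then (\ref{average}) gives $p\le0$. But $p$ is non-increasing, so if its limit at $X$ is non-negative, $p$ vanishes identically. Then (\ref{average}) forces $\rho=0$.

Suppose instead that $\rho$ is a non-decreasing function of $p$, of either sign. Then $\rho+p$ is non-negative and non-increasing in $x$, and it tends to zero at the horizon by (\ref{vanish}). So it vanishes identically, and $p$ is constant by (\ref{euler}). This proves the following no-hair theorem.

\begin{theorem}\label{T2}
Let a stationary, circularly symmetric perfect fluid, with any rotation law, occupy a region $0<x<X$ outside a regular horizon, degenerate or not.
\begin{itemize}
\item[(a)] If the WEC holds and $\lim_{x\to X}p\ge0$, then $\rho=p=0$.
\item[(b)] If the NEC holds and $\rho$ is a non-decreasing function of $p$, then $\rho=-p$ is constant.
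\end{itemize}
In particular, BTZ is the only perfect fluid black hole that obeys the WEC. It is also the only one that obeys the NEC with a non-decreasing equation of state.
\end{theorem}

The proof of (a) needs only that $\lambda'$ be locally Lipschitz. It thus also excludes detached fluid rings whose density jumps at the surface. Thin shells held up by tangential pressure \cite{Shells} are anisotropic sources and are not covered.

The violation of the WEC seen in the example of \cite{WX} is therefore unavoidable, both for their other polynomials and for every other rotation law. Neither half of the WEC suffices alone. Theorem~\ref{T1} gives hair with $\rho+p\ge0$, and the static solution of \cite{WX} with $B>0$ has $\rho>0$.

For a hairy black hole obeying the NEC, (\ref{key}) and (\ref{vanish}) give
\begin{align*}
\rho(0)=-p(0)\le-\int_0^\infty\frac{\rho+p}{2x}\,\dd x<0 .
\end{align*}
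Such a black hole always has a barotropic equation of state. Indeed, if $p(x_1)=p(x_2)$ with $x_1<x_2$, then $w=0$ on $[x_1,x_2]$ by (\ref{key}), so $\rho=-p$ at both points.

If moreover $\kappa>0$ and $w(0)>0$, then $\Omega$ is smooth at $x=0$, and (\ref{timelike}) forces $\Omega(0)=\Omega_H$. Equations (\ref{master}), (\ref{euler}) and (\ref{horizon}) then give $p'(0)=-w(0)\kappa/r_+$ and $(\rho+p)'(0)=2w(0)\kappa/r_+$. Hence $\dd p/\dd\rho=-1/3$ at the horizon, whatever the rotation law. This is the rotating, three dimensional counterpart of the generic value found in \cite{BZ}.

\subsection{Mass and angular momentum}

In this subsection we assume the NEC and the Brown--Henneaux fall-off \cite{BH}, that is, boundedness of $\lambda-x\eta$. By (\ref{phi}), the timelike condition implies
\begin{align}
r_+^2(\Omega-\Omega_H)^2<2x(1-\Omega^2)\qquad\text{wherever } w>0,\ x>0 .
\label{speed}
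\end{align}
In particular $|\Omega|<1$ there. By (\ref{solution}), the fall-off is then equivalent to $\int_0^\infty xw\,\dd x<\infty$, and it gives
\begin{align*}
\lambda=x\eta+H+o(1),\qquad H=r_+^2\sigma_H^2+2\int_0^\infty x\,w\,\sigma^2\,\dd x,\qquad xI_k\to0 .
\end{align*}

We use the Brown--York charges \cite{BCM} in the normalization of \cite{WX}. With $g=|\nabla r|^2=f(1+I_0)^2$ and $j=-r^4m'$, these are
\begin{align*}
J=\lim_{x\to\infty}j,\qquad M=\lim_{x\to\infty}\big[2(r-\sqrt g)\sqrt f-jm\big].
\end{align*}
Here $j=r^2\lambda'_{t\theta}-(r^2)'\lambda_{t\theta}$, $r^2=2x+H_{\theta\theta}+o(1)$ and $g=2x-H_{tt}+o(1)$. Thus $J=-2H_{t\theta}$ and $M=H_{tt}+H_{\theta\theta}$. Together with (\ref{kappa}), this gives three sum rules:
\begin{align}
\Delta_\pm&:=M\pm J-r_+^2(1\pm\Omega_H)^2=2\int_0^\infty x\,w\,(1\pm\Omega)^2\,\dd x,\label{Delta}\\
\Gamma&:=r_+^2(1-\Omega_H^2)-\kappa r_+=r_+^2\int_0^\infty w\,(\Omega-\Omega_H)^2\,\dd x .\label{Gamma}
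\end{align}
For the family (\ref{rational}), for instance,
\begin{align*}
M=r_+^2(1+\Omega_H^2)+cb\Big(1+\Omega_\infty^2+\frac23\nu\Omega_\infty+\frac{\nu^2}6\Big),\qquad
J=2r_+^2\Omega_H+2cb\Big(\Omega_\infty+\frac\nu3\Big).
\end{align*}

We now find the exact range of $(\Delta_+,\Delta_-,\Gamma)$. All three vanish for BTZ. For a hairy black hole $\Delta_\pm>0$, and (\ref{speed}) and the Cauchy--Schwarz inequality give
\begin{align*}
0\le\Gamma<2\int_0^\infty x\,w\,(1-\Omega^2)\,\dd x\le\sqrt{\Delta_+\Delta_-}\,.
\end{align*}
If $\Gamma=0$, the fluid corotates with the horizon. Then (\ref{Delta}) shows that $\Omega_H$ equals
\begin{align}
\Omega_*(\Delta_+,\Delta_-):=\frac{\sqrt{\Delta_+}-\sqrt{\Delta_-}}{\sqrt{\Delta_+}+\sqrt{\Delta_-}}\in(-1,1).
\label{Omegastar}
\end{align}

There are no further restrictions. To prove this, prescribe $r_+>0$, $\Omega_H$, $\kappa\ge0$ and $\Delta_\pm>0$ subject to the conditions just found. We build the hair from rings. A \emph{ring} is a profile $w=W\beta(x-Y)$ with constant angular velocity $\Omega_0$, where $W,Y>0$ and $\beta\ge0$ is a narrow, even, smooth bump of unit integral. It contributes $2YW(1\pm\Omega_0)^2$ to $\Delta_\pm$ and $r_+^2W(\Omega_0-\Omega_H)^2$ to $\Gamma$. A single ring therefore has the prescribed $\Delta_\pm$ exactly when
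\begin{align}
\Omega_0=\Omega_*,\qquad 2YW(1-\Omega_*^2)=\sqrt{\Delta_+\Delta_-}\,.
\label{ring}
\end{align}
Once $\Gamma$ is matched, (\ref{kappa}) takes the prescribed value $\kappa\geq0$. By Theorem~\ref{T1} it then remains only to check $\varphi>0$ on the rings.

\emph{Case 1: $\Gamma=0$ and $\Omega_*=\Omega_H$.} Any ring obeying (\ref{ring}) works, since $\varphi=2x(1-\Omega_H^2)>0$.

\emph{Case 2: $\Gamma>0$ and $\Omega_*\ne\Omega_H$.} Take $W=\Gamma/[r_+^2(\Omega_*-\Omega_H)^2]$ and fix $Y$ by (\ref{ring}). The integral in (\ref{phi}) vanishes on the ring, so
\begin{align*}
\varphi(Y)=2Y(1-\Omega_*^2)-r_+^2(\Omega_*-\Omega_H)^2=\frac{\sqrt{\Delta_+\Delta_-}-\Gamma}{W}>0 .
\end{align*}
Hence $\varphi>0$ on the whole ring if $\beta$ is narrow enough.

\emph{Case 3: $\Gamma>0$ and $\Omega_*=\Omega_H$.} Split $(\Delta_+,\Delta_-)$ into the two pairs
\begin{align*}
\big((1-\epsilon)\Delta_+,\,(1-2\epsilon)\Delta_-\big)\qquad\text{and}\qquad(\epsilon\Delta_+,\,2\epsilon\Delta_-).
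\end{align*}
Fix $\epsilon>0$ so small that the geometric mean of the first pair exceeds $\Gamma$. The value of (\ref{Omegastar}) for that pair differs from $\Omega_H$. Let an outer ring at $Y_2$ carry the second pair. By (\ref{ring}), its angular velocity $\Omega_2\in(-1,1)$ does not depend on $Y_2$, while its weight $W_2$ and its contribution $\Gamma_2$ are $O(1/Y_2)$. For large $Y_2$, let an inner ring carry the first pair and $\Gamma-\Gamma_2$, as in Case 2.

As $Y_2\to\infty$, the parameters of the inner ring converge to those that Case 2 assigns to the first pair and $\Gamma$. The outer ring changes $\varphi$ on the inner ring by $O(W_2)$, so $\varphi$ stays positive there. On the outer ring $\varphi=2x(1-\Omega_2^2)-O(1)$, which is also positive. This completes the proof of the following result.

\begin{theorem}\label{T3}
Let $(M,J,r_+,\Omega_H,\kappa)$ be real numbers with $r_+>0$, and define $\Delta_\pm$ and $\Gamma$ by the first equalities in (\ref{Delta}) and (\ref{Gamma}). These numbers belong to a perfect fluid black hole obeying the NEC and the Brown--Henneaux fall-off if and only if $\kappa\ge0$ and one of the following holds:
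\begin{itemize}
\item[(i)] $\Delta_+=\Delta_-=\Gamma=0$, and the black hole is BTZ;
\item[(ii)] $\Delta_\pm>0$, $\Gamma=0$ and $\Omega_H=\Omega_*(\Delta_+,\Delta_-)$, and the hair corotates with the horizon;
\item[(iii)] $\Delta_\pm>0$ and $0<\Gamma<\sqrt{\Delta_+\Delta_-}$.
\end{itemize}
\end{theorem}

We can eliminate $\Omega_H$ from these conditions. From $\Delta_\pm\ge0$ we get $M\ge|J|$ and $\sqrt{M\pm J}\ge r_+(1\pm\Omega_H)$, all strictly in the hairy case. Adding the last two inequalities gives
\begin{align}
2r_+\le\sqrt{M+J}+\sqrt{M-J}.
\label{penrose}
\end{align}
Next, $M-2r_+^2+\kappa r_+=\frac12(\Delta_++\Delta_-)-\Gamma$. This vanishes for BTZ and is positive otherwise. Together with $\Gamma\ge0$, it gives
\begin{align}
2r_+-\frac{M}{r_+}\le\kappa\le r_+(1-\Omega_H^2).
\label{temperature}
\end{align}

Conversely, suppose that $M>|J|$ and that (\ref{penrose}) is strict. If $M>2r_+^2$, choose $\Omega_H=J/M$ and $\kappa=0$. Then
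\begin{align*}
\Delta_\pm&=(M\pm J)\Big(1-\frac{r_+^2(M\pm J)}{M^2}\Big)>0,\qquad
\Gamma=\frac{r_+^2(M^2-J^2)}{M^2}>0,\\
\Delta_+\Delta_--\Gamma^2&=(M^2-J^2)\Big(1-\frac{2r_+^2}{M}\Big)>0,
\end{align*}
so (iii) holds.

If $M\le2r_+^2$, then $r_+^2$ lies strictly between the two values $\frac12(M\pm\sqrt{M^2-J^2})$. Choosing $\Omega_H=J/(2r_+^2)$ gives
\begin{align*}
\Delta_+=\Delta_-=\Delta:=M-r_+^2-\frac{J^2}{4r_+^2}>0,\qquad \kappa r_+=2r_+^2-M+\Delta-\Gamma .
\end{align*}
Every $\Gamma\in(0,\Delta)$ gives $\kappa>0$ and satisfies (iii). As $\Gamma\to\Delta$, $\kappa$ approaches the lower bound in (\ref{temperature}). In summary:

\begin{corollary}
Every perfect fluid black hole obeying the NEC and the Brown--Henneaux fall-off satisfies $M\ge|J|$, (\ref{penrose}) and (\ref{temperature}). Equality in (\ref{penrose}), or on the left of (\ref{temperature}), holds only for BTZ. Hairy black holes of this kind with given $(M,J,r_+)$ exist if and only if $M>|J|$ and (\ref{penrose}) is strict. The infimum of their surface gravities is $\max\{0,\,2r_+-M/r_+\}$, and an extremal one exists if and only if, in addition, $M>2r_+^2$.
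\end{corollary}

Inequality (\ref{penrose}) is the Penrose inequality with angular momentum: BTZ has the longest horizon for its charges. It holds here although the energy density is negative near the horizon. The corollary also shows that every pair with $M>|J|$, including $J=0$, is carried by extremal black holes.

The fall-off assumption cannot be dropped. The static solution of \cite{WX} with $B<0$ obeys the NEC, but it has $w\sim x^{-3/2}$. Its Brown--York mass is $(r_++B)^2<r_+^2$, which violates (\ref{penrose}).

\section{Conclusion}

Formula (\ref{solution}) contains every stationary, circularly symmetric, asymptotically anti-de Sitter perfect fluid black hole in three dimensions. The class of \cite{WX} is the special case in which the fluid has no angular momentum. Under the NEC, concavity of the orbit metric gives an exact existence criterion. Under the WEC it excludes all hair. With Brown--Henneaux fall-off, we have also determined exactly which charges, horizon sizes, angular velocities and temperatures occur.

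Two questions remain. First, we have not studied stability. By Theorem~\ref{T2}(b), hair obeying the NEC cannot have a non-decreasing equation of state, so one should expect instabilities if that equation of state also governs perturbations. Second, circular symmetry was essential to our argument. Scalar hair with a single Killing field exists perturbatively \cite{IIM}, and it would be interesting to know whether Theorem~\ref{T2} holds for a fluid with only one symmetry.

\section*{Appendix A}

Write (\ref{metric}) as $\dd s^2=\dd n^2+\lambda$, with $\partial_n=\sqrt D\,\partial_x$. The orbits are flat, and their shape operator $k=\frac12\lambda^{-1}\partial_n\lambda$ is constant along each of them. The Gauss, Codazzi and Ricci equations give
\begin{align*}
G^n{}_n=\tfrac12\big[(\tr k)^2-\tr k^2\big]=\det k,\qquad G_{na}=0,\qquad
R^a{}_b=-\frac1{\sqrt D}\,\partial_n\big(\sqrt D\,k^a{}_b\big).
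\end{align*}
Since $D\lambda^{-1}=-\adj\lambda$, we have $\det k=-\frac14\det\lambda'$ and $\sqrt D\,k=-\frac12(\adj\lambda)\lambda'$. The adjugate is linear on $2\times2$ matrices, so
\begin{align*}
(R^a{}_b)=\tfrac12\big[(\adj\lambda)\lambda'\big]'=\tfrac12(\det\lambda')\,\mathbf 1+\tfrac12(\adj\lambda)\lambda'' .
\end{align*}
The scalar curvature is
\begin{align*}
R=2G^n{}_n+2R^a{}_a=\tfrac32\det\lambda'+\tr\big[(\adj\lambda)\lambda''\big].
\end{align*}
Applying the identity $A-(\tr A)\mathbf 1=-\adj A$ to $A=(\adj\lambda)\lambda''$ gives
\begin{align*}
(G^a{}_b)=-\tfrac14(\det\lambda')\,\mathbf 1-\tfrac12(\adj\lambda'')\lambda .
\end{align*}
Raising the second index yields (\ref{G}).

\begin{thebibliography}{99}
\footnotesize

\bibitem{BTZ} M. Ba\~nados, C. Teitelboim and J. Zanelli, ``The black hole in three-dimensional space-time,'' Phys. Rev. Lett. {\bf 69} (1992) 1849.

\bibitem{GC} A. A. Garc\'ia and C. Campuzano, ``All static circularly symmetric perfect fluid solutions of 2+1 gravity,'' arXiv:gr-qc/0211014.

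\bibitem{LRS} M. Lubo, M. Rooman and Ph. Spindel, ``(2+1)-dimensional stars,'' arXiv:gr-qc/9806104.

\bibitem{Cataldo} M. Cataldo, ``Rotating perfect fluids in (2+1)-dimensional Einstein gravity,'' Phys. Rev. D {\bf 69} (2004) 064015.

\bibitem{GB} C. Gundlach and P. Bourg, ``Rigidly rotating perfect fluid stars in 2+1 dimensions,'' arXiv:2007.12164.

\bibitem{Garcia} A. A. Garc\'ia-D\'iaz, \emph{Exact Solutions in Three-Dimensional Gravity}, Cambridge University Press (2017).

\bibitem{WX} B. Wu and W. Xu, ``New class of rotating perfect fluid black holes in three dimensional gravity,'' Eur. Phys. J. C {\bf 74} (2014) 3007, arXiv:1312.6741.

\bibitem{BZ} K. A. Bronnikov and O. B. Zaslavskii, ``Black holes can have curly hair,'' arXiv:0801.0889.

\bibitem{Visser} M. Visser, ``Dirty black holes: thermodynamics and horizon structure,'' Phys. Rev. D {\bf 46} (1992) 2445.

\bibitem{KLY} H. Khodabakhshi, H. L\"u and R.-Q. Yang, ``Tightening the Penrose inequality,'' arXiv:2207.08833.

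\bibitem{MRS} A. M. McSharry, H. S. Reall and J. E. Santos, ``The BTZ black hole, the Third Law and gravitational collapse,'' arXiv:2609.25218.

\bibitem{Clement} G. Cl\'ement, ``Black hole mass and angular momentum in 2+1 gravity,'' arXiv:gr-qc/0301129.

\bibitem{Shells} ``Stability of shells around (2+1)-dimensional black holes and point particles,'' arXiv:2612.39358.

\bibitem{BH} J. D. Brown and M. Henneaux, ``Central charges in the canonical realization of asymptotic symmetries: an example from three-dimensional gravity,'' Commun. Math. Phys. {\bf 104} (1986) 207.

\bibitem{BCM} J. D. Brown, J. Creighton and R. B. Mann, ``Temperature, energy and heat capacity of asymptotically anti-de Sitter black holes,'' Phys. Rev. D {\bf 50} (1994) 6394.

\bibitem{IIM} N. Iizuka, A. Ishibashi and K. Maeda, ``A rotating hairy AdS$_3$ black hole with the metric having only one Killing vector field,'' arXiv:1505.00394.

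\end{thebibliography}

\end{document}
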